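\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}[section]

\title{Every 5-Strong Split Digraph is 2-Linked}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is {\bf 2-linked} if, for all distinct vertices $s_1,t_1,s_2,t_2$, it has an $(s_1,t_1)$-path and an $(s_2,t_2)$-path with no common vertex. It is a {\bf split digraph} if its vertices can be partitioned into an independent set and a set of pairwise adjacent vertices. Chen, Bang-Jensen, Yan and Zhou showed that 6-strong split digraphs are 2-linked, and asked whether a 5-strong one can fail to be 2-linked. We prove that every 5-strong split digraph is 2-linked. We also prove that every 5-strong semicomplete multipartite digraph is 2-linked, where the previous bound was again 6. Both bounds are best possible.
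\end{abstract}

\section{Introduction}

A digraph with more than $k$ vertices is {\bf $k$-strong} if it stays strongly connected whenever fewer than $k$ vertices are deleted. It is {\bf $k$-linked} if for all distinct vertices $s_1,\dots,s_k,t_1,\dots,t_k$ it has pairwise disjoint paths from $s_i$ to $t_i$, $1\le i\le k$.

Every 6-connected undirected graph is 2-linked, see \cite{Sey,Tho80}. For digraphs no degree of strong connectivity is enough, by a construction of Thomassen \cite{Tho91}, so one has to restrict the class. A digraph is {\bf semicomplete} if any two of its vertices are adjacent, and a {\bf tournament} is a semicomplete digraph without 2-cycles. For these classes Bang-Jensen found the exact threshold.

\begin{theorem}[\cite{BJ88}]\label{thm:BJ}
All 5-strong semicomplete digraphs are 2-linked, while infinitely many 4-strong tournaments are not.
\end{theorem}

The threshold is also 5 for quasi-transitive digraphs \cite{BJ99} and for locally semicomplete digraphs \cite{BCM}. Recently, Zhou and Gao \cite{ZG} showed that high connectivity forces $k$-linkedness when the independence number is bounded.

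We study two generalizations of semicomplete digraphs whose independence number is unbounded. In a {\bf split digraph} $D=(V_1,V_2;A)$, the vertex set is partitioned into an independent set $V_1$ and a set $V_2$ inducing a semicomplete digraph. In a {\bf semicomplete multipartite digraph}, the underlying graph is complete multipartite. Both classes contain the {\bf semicomplete split digraphs}, that is, the split digraphs in which all pairs $u\in V_1$, $v\in V_2$ are adjacent. Answering a question of Bang-Jensen and Wang \cite{BW} on split digraphs, Chen, Bang-Jensen, Yan and Zhou obtained the following bounds.

\begin{theorem}[\cite{CBYZ}]\label{thm:six}
A 6-strong digraph that is split or semicomplete multipartite is 2-linked. A 5-strong semicomplete split digraph is 2-linked.
\end{theorem}

They expected the constant 6 to be tight for split digraphs, and asked for a 5-strong split digraph that is not 2-linked \cite[Problem 6.2]{CBYZ}. Our main result shows that there is none.

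\begin{theorem}\label{thm:main}
Every 5-strong split digraph is 2-linked.
\end{theorem}

The bound 6 for split digraphs comes from a local statement: it is enough to have three internally disjoint paths for one terminal pair and four for the other, each avoiding the remaining two terminals. A 5-strong digraph guarantees only three paths for each pair, and this is not sufficient \cite[Proposition 2.2]{CBYZ}. Our proof therefore also uses the connectivity between the terminals and the other vertices.

For the second class we obtain the same threshold.

\begin{theorem}\label{thm:smd}
Every 5-strong semicomplete multipartite digraph is 2-linked.
\end{theorem}

Tournaments belong to both classes, so Theorems \ref{thm:main} and \ref{thm:smd} are best possible by Theorem \ref{thm:BJ}. By Menger's theorem, Theorem \ref{thm:smd} follows from the next result, which was proved in \cite{CBYZ} for semicomplete split digraphs.

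\begin{theorem}\label{thm:local}
Let $s_1,t_1,s_2,t_2$ be distinct vertices of a semicomplete multipartite digraph $D$. Suppose that for each $i\in\{1,2\}$ there are three internally disjoint $(s_i,t_i)$-paths in $D-\{s_{3-i},t_{3-i}\}$. Then $D$ has an $(s_1,t_1)$-path and an $(s_2,t_2)$-path that are disjoint.
\end{theorem}

In a semicomplete digraph, two paths for one pair and three for the other suffice \cite{BJ88}. Whether this extends to semicomplete split digraphs was left open in \cite{CBYZ}. Proposition \ref{prop:ex} shows that it does not, so Theorem \ref{thm:local} is also tight.

Section \ref{sec:pre} contains this example and the tools common to both proofs. We prove Theorem \ref{thm:main} in Section \ref{sec:split} and Theorem \ref{thm:local} in Section \ref{sec:smd}. Section \ref{sec:rem} closes with an open problem.

\section{Terminology and Preliminaries}\label{sec:pre}

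We follow the notation of \cite{BG}. Paths are directed and are identified with their vertex sets when convenient. We write $u\to v$, and say that $u$ {\bf dominates} $v$, if $uv$ is an arc. The subpath of $P$ from $u$ to $v$ is $P[u,v]$, and $P[u,\cdot]$ is the subpath from $u$ to the end of $P$. Juxtaposition denotes concatenation. As in \cite{CBYZ}, the tuple $(D,s_1,t_1,s_2,t_2)$ is {\bf good} if $D$ has disjoint $(s_1,t_1)$- and $(s_2,t_2)$-paths.

\begin{proposition}\label{prop:ex}
There is a tuple $(D,s_1,t_1,s_2,t_2)$ that is not good, such that $D$ is a semicomplete split digraph, $D-\{s_2,t_2\}$ has two internally disjoint $(s_1,t_1)$-paths, and $D-\{s_1,t_1\}$ has three internally disjoint $(s_2,t_2)$-paths.
\end{proposition}

\begin{proof}
Take the four terminals and two 3-cycles $u_1u_2u_3u_1$ and $v_1v_2v_3v_1$. Add the following arcs:
\begin{itemize}
\item the arcs of the paths $s_2u_iv_it_2$ for $i=1,2,3$;
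\item the arcs $s_1u_1$, $s_1v_1$, $u_3t_1$, $v_3t_1$;
\item all arcs $v_ju_i$ with $i\ne j$, except $v_1u_3$.
\end{itemize}
Join each remaining pair that contains a terminal by an arc whose head is in $\{s_1,s_2\}$ or whose tail is in $\{t_1,t_2\}$. The only non-adjacent pair is $V_1=\{u_3,v_1\}$, and the required paths are present. An $(s_2,t_2)$-path avoiding $s_1,t_1$ uses some arc $u_iv_i$. Each set $\{u_i,v_i\}$ separates $s_1$ from $t_1$ in $D-\{s_2,t_2\}$, because no arc goes from $\{u_1,v_1\}$ to $\{u_3,v_3\}$.
\end{proof}

From now on, $(D,s_1,t_1,s_2,t_2)$ is a tuple that is not good, and $D-\{s_{3-i},t_{3-i}\}$ has three internally disjoint $(s_i,t_i)$-paths for $i=1,2$. In particular, neither $s_1t_1$ nor $s_2t_2$ is an arc. Put
\[
H=D-\{s_1,t_1,s_2,t_2\},\qquad S_i=N_D^+(s_i)\cap V(H),\qquad T_i=N_D^-(t_i)\cap V(H).
\]
A path or walk in $H$ is {\bf red} if it starts in $S_1$ and ends in $T_1$, and {\bf blue} if it starts in $S_2$ and ends in $T_2$. There are three disjoint paths of each colour, and
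\begin{equation}\label{eq:meet}
\text{every red walk meets every blue walk.}
\end{equation}
We use the following consequences without further mention. Every red or blue path has at least three vertices, so $S_i\cap T_i=\emptyset$. Any two vertices are avoided by some red path and by some blue path. Our assumptions are preserved by exchanging the colours. They are also preserved by {\bf reversal}, which reverses all arcs and exchanges $s_i$ with $t_i$.

A red or blue path is {\bf minimal} if no proper subset of its vertices contains a path of the same colour. A minimal red path has no forward chord, and only its last vertex is in $T_1$.

For a red path $R$, let $L(R)$ be the set of vertices that can be reached from $S_2$ in $H-R$, and let $M(R)$ be the set of vertices that can reach $T_2$ in $H-R$. For a blue path $R$, define $L(R)$ and $M(R)$ in the same way using $S_1$ and $T_1$. By \eqref{eq:meet},
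\begin{equation}\label{eq:LM}
\text{$L(R)\cap M(R)=\emptyset$, and $H-R$ has no path from $L(R)$ to $M(R)$.}
\end{equation}
If $P$ is a path disjoint from $R$, then $P\cap M(R)$ is an initial segment of $P$ and $P\cap L(R)$ is a terminal segment.

\begin{lemma}\label{lem:start}
There are a minimal red path $P$ and red paths $P',P''$, possibly equal, such that the first two vertices of $P'$ lie in $M(P)$ and the last two vertices of $P''$ lie in $L(P)$.
\end{lemma}

\begin{proof}
Let $P_1,P_2,P_3$ be disjoint minimal red paths. For $i\ne j$, the first vertex of a blue path in $P_i\cup P_j$ lies in $P_i\cap L(P_j)$ or in $P_j\cap L(P_i)$. There are three disjoint blue paths, so one of these terminal segments has at least two vertices. Hence, for at least two indices $m$, the set $L(P_m)$ contains the last two vertices of another $P_j$. By reversal, for at least two indices $m$, the set $M(P_m)$ contains the first two vertices of another $P_i$. Some $m$ has both properties.
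\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:split}

We first outline the proof. As in \cite{BJ88,CBYZ}, an arc from the beginning of one red path to the end of another gives a red path with at most four vertices. Lemma \ref{lem:start} lets us choose this path so that it passes from $M(P)$ to $L(P)$ for some red path $P$. Lemma \ref{lem:tight} shows that then either the same holds with the two paths exchanged, or one of $S_2,T_2$ consists of three vertices in a special position. Lemma \ref{lem:mutual} excludes the first outcome. The second outcome must therefore occur in both colours, and Lemma \ref{lem:both} leads to a contradiction.

Throughout this section, $D=(V_1,V_2;A)$ is a 5-strong split digraph and $(D,s_1,t_1,s_2,t_2)$ is not good. By Menger's theorem we are in the setting of Section \ref{sec:pre}. Let $I=V_1\cap V(H)$ and $K=V_2\cap V(H)$. Let $X\subseteq V(H)$ and $v\in V(H)\setminus X$. Deleting $X$ together with three or two terminals, respectively, gives the following.
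\begin{itemize}
\item[(F1)] If $|X|\le1$, then $H-X$ has a path from $v$ to $T_i$ and a path from $S_i$ to $v$, for $i=1,2$.
\item[(F2)] If $|X|\le2$, then $H-X$ has a path from $v$ to $T_1\cup T_2$ and a path from $S_1\cup S_2$ to $v$.
\end{itemize}
Let $R$ be a red or blue path and $u,v\in K\setminus R$. Since $K$ induces a semicomplete digraph,
\begin{equation}\label{eq:dom}
\text{$u\to v$ if $u\notin L(R)$ and $v\in L(R)$, and also if $u\in M(R)$ and $v\notin M(R)$.}
\end{equation}

For a path $P$ meeting $K$, let $a(P)$ and $b(P)$ be its first and last vertices in $K$. Let $\alpha(P)$ be the initial segment ending at $a(P)$, and $\beta(P)$ the terminal segment starting at $b(P)$. Each has at most two vertices. When we list the vertices of a path, square brackets mark a vertex of $I$ that may be absent.

\begin{Definition}
Let $R$ and $P$ be disjoint paths of the same colour. We say that $R$ {\bf straddles} $P$ if $R=[x]ab[z]$ with $a\in K\cap M(P)$ and $b\in K\cap L(P)$.
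\end{Definition}

In this case $\alpha(R)\subseteq M(P)$ and $\beta(R)\subseteq L(P)$, and $R$ also straddles a minimal path contained in $V(P)$.

\begin{Definition}
The set $S_i$ is {\bf tight} if $S_i=\{k,u,v\}$ with $k\in K$, $u,v\in I\cap T_{3-i}$ and $k\to u$. The set $T_i$ is {\bf tight} if $T_i=\{k,u,v\}$ with $k\in K$, $u,v\in I\cap S_{3-i}$ and $u\to k$.
\end{Definition}

\begin{lemma}\label{lem:tight}
Suppose that a red path $R$ straddles a minimal red path $P$.
\begin{itemize}
\item[(i)] If $b(P)\notin L(R)$, then $S_2$ is tight and $S_2\cap I$ consists of the last vertices of $R$ and $P$.
\item[(ii)] If $a(P)\notin M(R)$, then $T_2$ is tight and $T_2\cap I$ consists of the first vertices of $R$ and $P$.
\item[(iii)] Otherwise $P$ straddles $R$.
\end{itemize}
\end{lemma}

\begin{proof}
In (iii) we have $a(P)\to b(P)$ by \eqref{eq:dom}, and this is an arc of $P$ by minimality. By reversal, it remains to prove (i).

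Write $\alpha=\alpha(R)$ and $b=b(R)$. The only vertex of $P$ that can lie in $L(R)$ is a last vertex $o\in I$. So the first vertex of any blue path in $R\cup P$ belongs to $\beta(R)\cup\{o\}$. This set must have three vertices. Thus $o$ exists and $\beta(R)=bz$ with $z\in I$.

Let $\Sigma=\{b,z,o\}$, and let $X$ be the set of vertices reachable from $S_2$ in $H-\Sigma$. Then $X\subseteq L(R)\cap L(P)$, so both $a(R)$ and $a(P)$ dominate every vertex of $X\cap K$ by \eqref{eq:dom}. Take any three disjoint blue paths and call them $Q_b,Q_z,Q_o$ according to their vertex in $\Sigma$. On each of them, the vertices in $X$ are exactly those preceding the vertex in $\Sigma$. Since $Q_o$ meets $R$, it meets $\alpha$.

The path $Q_o$ starts at $o$. Indeed, a predecessor $k$ of $o$ would give a red path $\alpha ko$, and then all three blue paths would meet $\alpha$. We next show that
\begin{equation}\label{eq:Qb}
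\text{every $k\in X$ that dominates $z$ or $o$ lies on $Q_b$.}
\end{equation}
Note that such a vertex $k$ is in $K$.

Suppose that $k\to z$ and $k\notin Q_b$. Both $R^*=\alpha kz$ and $\alpha(P)kz$ are red. Hence each of $\alpha$ and $\alpha(P)$ consists of a vertex of $Q_b$ and a vertex of $Q_o$. Since $z\in L(P)$, the path $Q_z$ meets $P$ after $z$, at a vertex $v\in M(R^*)\setminus\alpha(P)$. Since $\alpha\subseteq M(P)$, the path $Q_b$ meets $P$ before it meets $\alpha$, at a vertex $u\in L(R^*)\setminus\{o\}$. So $v$ lies strictly between $a(P)$ and $u$ on $P$, and we have $a(P)\in M(R^*)$ and $b(P)\in L(R^*)$. By \eqref{eq:dom}, $a(P)b(P)$ is a forward chord of $P$, a contradiction.

In particular, $Q_z$ starts at $z$. Now let $k\to o$. The red path $\alpha ko$ meets $Q_z$, necessarily in $\alpha$. Thus $\alpha\subseteq Q_z\cup Q_o$, and so $k\in Q_b$. This proves \eqref{eq:Qb}, for every choice of the three blue paths.

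Let $k$ be the first vertex of $Q_b$ that dominates $z$ or $o$. As $b\to z$, we have $k\in X\cup\{b\}$. Suppose that there is a vertex $y\in S_2\setminus\{k,z,o\}$. By (F1), $H-k$ has a path from $y$ to $T_2$. Follow it to its first vertex in $\Sigma$. If that vertex is $z$ or $o$, then its predecessor lies on $Q_b$ strictly between $k$ and $b$ by \eqref{eq:Qb}, and we may continue from the predecessor along $Q_b$ to $b$. In every case we get a $(y,b)$-path inside $(X\cup\{b\})\setminus\{k\}$, and in particular $k\in X$. This path, followed by $Q_b[b,\cdot]$, is a blue path that avoids $Q_z$, $Q_o$ and $k$. Using it in place of $Q_b$ contradicts \eqref{eq:Qb}. Hence $S_2=\{k,z,o\}$.
\end{proof}

\begin{lemma}\label{lem:both}
The sets $S_1,S_2$ are not both tight, and the sets $T_1,T_2$ are not both tight.
\end{lemma}

\begin{proof}
By reversal it suffices to prove the first statement. Suppose that $S_2=\{b,z,o\}$ and $S_1=\{d,w,w'\}$, where
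\[
b,d\in K,\qquad z,o\in I\cap T_1,\qquad w,w'\in I\cap T_2,\qquad b\to z,\qquad d\to w.
\]
We have $b\ne d$, since $bz$ is too short to be red. Exchanging the colours if necessary, assume that $d\to b$. Then $R=dbz$ is red.

Let $Q_b,Q_z,Q_o$ be disjoint blue paths starting at $b,z,o$. Then $d\in Q_o$. Put $\delta=Q_o[d,\cdot]$ and $U=L(R)$. Thus $U$ is the set of vertices reachable from $o$ in $H-R$. It contains $Q_o\setminus\delta$ and misses $Q_b\cup Q_z\cup\delta\cup T_2$. Also,
\[
\delta\subseteq L(Q_b)\qquad\text{and}\qquad \delta\cup Q_b\subseteq L(Q_z).
\]
Hence the last vertex of any red path in $Q_b\cup Q_z$ lies on $Q_z$. Let $c\in K$ be the second vertex of $Q_z$. A red path avoiding $z$ now shows that $c\in M(Q_b)$, so $c\to d$ by \eqref{eq:dom}.

Take a red path avoiding $z$ and $o$. Its last vertex in $Q_b\cup Q_z\cup Q_o$ is not in $L(Q_z)$, so it lies in $Q_z-z$ or in $Q_o\setminus(\delta\cup\{o\})$. Accordingly, one of the following holds.
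\begin{itemize}
\item[(A)] There is a path $Y$ from $c$ to $T_1$ that avoids $Q_b\cup Q_o$.
\item[(B)] There is a path inside $U$ from the second vertex of $Q_o$, which is in $K$, to $T_1$.
\end{itemize}

\noindent\textbf{Case 1. $U=\{o\}$.}
Then (A) holds, and $odw$ and $zcdw$ are blue paths. A minimal red path avoiding $d$ and $w$ contains $o$. It therefore ends at $o$, avoids $z$, and passes through $c$. Follow it to $c$ and continue along $Y$. The path $Y$ avoids $w$, because $w\in S_1$ and $Y$ misses $Q_b$. So this red walk misses $odw$, a contradiction.

\medskip\noindent\textbf{Case 2. $U\ne\{o\}$.}
Then $U\cap K\ne\emptyset$. Call a path $k[u]$ an {\bf exit} if it ends in $T_1$, lies in $U\cup\{z\}$, and has $k\in K$. Applying (F2) to a vertex of $U\cap K$ with $X=\{d,b\}$ shows that an exit exists. By \eqref{eq:dom}, every vertex of $K\setminus(U\cup R)$ dominates the first vertex of every exit.

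If $\delta$ contained a vertex $q\in K\setminus\{d\}$, then $\delta[d,q]$ followed by an exit would be a red path missing $Q_b$. Hence $|\delta|\le2$. Let $W$ be the blue path $zc\delta$. It is disjoint from $Q_b$.

A red path avoiding $z$ and $c$ meets $\delta$. Replace its part up to its last vertex in $\delta$ by an initial segment of $\delta$. This gives a red path
\[
P^-\subseteq\delta\cup M(W).
\]
Since $P^-$ meets $Q_b$, we have $b\in M(W)$. The last vertex $t$ of $P^-$ in $Q_b\cup Q_z$ lies on $Q_z$ after $c$. Follow $Q_b$ from $b$ to $P^-$, then $P^-$ to $t$, and then $Q_z$. This walk contains a blue path
\[
Q^-\subseteq M(W)\cup Q_z[t,\cdot]
\]
that starts at $b$. As $Q^-$ avoids $d$ and $z$, we have $Q^--b\subseteq M(R)$. Thus $Q^-$ misses $U\cup\{z\}$.

Let $P^+$ be a red path avoiding $\delta$. It begins with an arc $xa$, where $x\in\{w,w'\}$ and $a\in K$. It meets $\{z,c\}$, and until then it stays in $L(W)$ and so avoids $b$. In particular, $x\in L(W)$ and $a\in L(W)\cup\{c\}$, and $a\notin R$. If $a\notin U$, then $xa$ followed by any exit is a red path. If $a\in U$, then the first vertex of $P^+$ after $a$ that is outside $U$ lies in $R$, and so it is $z$. Either way, $\{x,a\}\cup U\cup\{z\}$ contains a red path.

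This red path can meet $Q_b$ and $Q^-$ only in $\{x,a\}$. Since $x,a\notin M(W)$, one of $x,a$ lies on $Q_b$ and the other on $Q_z[t,\cdot]$. Hence $\{x,a\}$ misses $U\cup W\cup Q_o$. Now $xa$ followed by any exit is a red path and must meet $W$, so every exit ends at $z$. Thus (B) fails and (A) holds.

If $a\to c$, then the red walk $xaY$ misses $Q_o$. So $c\to a$. Let $Q\in\{Q_b,Q_z\}$ contain $a$. Then $Q[a,\cdot]$ avoids $W$ and hence lies in $L(W)$. The blue path $zcQ[a,\cdot]$ therefore misses $P^-$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:mutual}
No two paths of the same colour straddle each other.
\end{lemma}

\begin{proof}
Suppose that the red paths $R=[x]ab[z]$ and $P=[x']a'b'[z']$ straddle each other. Thus
\[
\alpha=[x]a\subseteq M(P),\quad \beta=b[z]\subseteq L(P),\quad \alpha'=[x']a'\subseteq M(R),\quad \beta'=b'[z']\subseteq L(R).
\]
This situation is preserved by reversal and by exchanging $R$ with $P$. We call the composition of these two operations the {\bf mirror symmetry}. It exchanges $a\leftrightarrow b'$, $b\leftrightarrow a'$, $x\leftrightarrow z'$ and $z\leftrightarrow x'$.

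The first vertex of a blue path in $R\cup P$ lies in $\beta\cup\beta'$, and the last lies in $\alpha\cup\alpha'$. So the path has a subpath from $\beta\cup\beta'$ to $\alpha\cup\alpha'$ with no internal vertex in $R\cup P$, which we call a {\bf passage}. By \eqref{eq:LM}, a passage goes from $\beta$ to $\alpha'$ or from $\beta'$ to $\alpha$. Its internal vertices lie in $L(P)\cap M(R)$ in the first case, and in $L(R)\cap M(P)$ in the second. Note also that
\begin{equation}\label{eq:avoid}
\text{if a blue path $Q$ avoids $\alpha'\cup\beta$, then $\alpha'\subseteq L(Q)$, $\beta\subseteq M(Q)$ and $b\to a'$.}
\end{equation}

\begin{claim}\label{cl:ends}
Let $Q_1,Q_2,Q_3$ be disjoint blue paths such that $Q_1$ and $Q_2$ have passages from $\beta$ to $\alpha'$. Then $z$ and $x'$ exist, each of $Q_1,Q_2$ has exactly one vertex in $\beta$ and exactly one in $\alpha'$, and $Q_3$ avoids $\alpha'\cup\beta$. Moreover, each of $Q_1,Q_2$
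\begin{itemize}
\item begins with $z$, with $[y]b$ where $y\notin R$, or with $z'a$;
\item ends with $x'$, with $a'[w]$ where $w\notin P$, or with $b'x$.
\end{itemize}
\end{claim}

\begin{proof}
The first assertion holds because $|\beta|,|\alpha'|\le2$. Let $i\in\{1,2\}$, and suppose that $k\in K$ precedes the first vertex of $Q_i$ in $R$. Then $k\in L(R)$, so $a'\to k$. But \eqref{eq:avoid} gives $a'\in L(Q_3)$ and, since $Q_i$ goes on to $\beta$, also $k\in M(Q_3)$. This contradicts \eqref{eq:LM}.

So $Q_i$ either starts on $R$, necessarily in $\beta$, or begins with $yb$ or $ya$ for some $y\in I\setminus R$. In the last case $y\in P$, because $a\in M(P)$, and hence $y=z'$. The statement about the ends follows by the mirror symmetry.
\end{proof}

Let $L_0=L(R)\cap L(P)$ and $M_0=M(R)\cap M(P)$. Then
\[
S_2\subseteq L_0\cup\beta\cup\beta',\qquad T_2\subseteq M_0\cup\alpha\cup\alpha',
\]
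and every arc leaving $L_0$ ends in $\beta\cup\beta'$. Define
\[
N=\{k\in K\setminus(R\cup P):a\to k\to b'\},\qquad N'=\{k\in K\setminus(R\cup P):a'\to k\to b\}.
\]
For $k\in N$ the path $\alpha k\beta'$ is red. So every blue path avoiding $\alpha\cup\beta'$ contains $N$. Similarly, every blue path avoiding $\alpha'\cup\beta$ contains $N'$.

\begin{claim}\label{cl:small}
Suppose that $Q,Q'$ are disjoint blue paths, $Q$ avoids $\alpha\cup\beta'$, and $Q'$ avoids $\alpha'\cup\beta$. Then $b\to a'$, $b'\to a$, and the following hold.
\begin{itemize}
\item[(a)] Each vertex of $L_0$ lies in $I\cap T_1$ and dominates $b$ and $b'$. Each vertex of $M_0$ lies in $I\cap S_1$ and is dominated by $a$ and $a'$. Consequently $I\cap T_1\cap T_2=\emptyset$.
\item[(b)] We have $K=\{a,b,a',b'\}\cup N\cup N'$, $N\subseteq L(P)\cap M(R)$ and $N'\subseteq L(R)\cap M(P)$. At least one of $N,N'$ is empty.
\item[(c)] If $N\ne\emptyset$, then $S_2=\{z,b',z'\}$ or $T_2=\{x',a,x\}$.
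\item[(d)] If $N=N'=\emptyset$, $z\in S_2$ and $z\to a'$, then $Q$ is not of the form $ybx'$ with $y\in L_0$.
\end{itemize}
\end{claim}

\begin{proof}
The two arcs come from \eqref{eq:avoid} and its counterpart with $R$ and $P$ exchanged.

(a) Suppose that $k\in L_0\cap K$. Then $a\to k$ and $a'\to k$. By (F1) there is a path from $k$ to $T_2$, and it stays in $L_0$ until it meets $\beta\cup\beta'$. Let $v$ be its first vertex in $Q\cup Q'\cup\beta\cup\beta'$. By symmetry assume that $v\in Q\cup\beta$. Either $v\in\beta$, or $v\in L_0$ and $Q[v,\cdot]$ leaves $L_0$ through $\beta$. In both cases $v\in M(Q')$, and so $k\in M(Q')$. This is impossible, since $a'\in L(Q')$ and $a'\to k$.

Thus $L_0\subseteq I$, and a vertex of $L_0$ has no out-neighbours in $H$ other than $b$ and $b'$. It dominates both by (F1), and it lies in $T_1$ by (F2). Reversal gives the statement about $M_0$. Hence $I\cap T_2\subseteq S_1$, and $S_1$ is disjoint from $T_1$.

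(b) Let $k\in K\setminus(R\cup P)$. By (a), $k\notin L_0\cup M_0$. By \eqref{eq:dom}, if $k\in L(P)$ then $k\in N$, and if $k\in L(R)$ then $k\in N'$. Otherwise $k$ dominates $b$ and $b'$, and since $k\notin M_0$ it is dominated by $a$ or $a'$. So again $k\in N\cup N'$.

Now let $k\in N$, so that $k\in Q$, and suppose that $k\notin L(P)$. Then $k\to b$, so $k\in M(Q')$. Also $Q$ meets $P$ before $k$, necessarily in $\alpha'$, so $k\in L(Q')$. This contradiction shows that $N\subseteq L(P)$. The other three inclusions follow by symmetry. By \eqref{eq:LM}, no vertex of $N$ is adjacent to a vertex of $N'$, so one of the two sets is empty.

(c) If $S_2$ meets $L_0\cup\{b\}$ and $T_2$ meets $M_0\cup\{a'\}$, then (a) gives a blue path $[y]ba'[w]$ that avoids $\alpha\cup\beta'\cup N$. Then $N=\emptyset$. As $|S_2|,|T_2|\ge3$, the assertion follows.

(d) Suppose that $Q=ybx'$ with $y\in L_0$. By (b), $K\cap M(R)=\{a'\}$ and $K\cap M(P)=\{a\}$. So there are blue paths $za'[w]$ and $yb'a[w']$ with $w\in M(R)$ and $w'\in M(P)$. Take a red path avoiding $b$ and $b'$. Since $\alpha$ and $\alpha'$ are too short to be red, it ends with $au$ or $a'u$ for some $u\in I\cap T_1$. By (a), $u\notin T_2$.

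If $a\to u$, then the red path $\alpha u$ meets both $ybx'$ and $za'[w]$, which forces $y=u=z$. If $a'\to u$, then the red path $\alpha'u$ meets both $yb'a[w']$ and $Q'$, which forces $y=u\in Q'$. Neither is possible.
\end{proof}

Fix three disjoint minimal blue paths $Q_1,Q_2,Q_3$. Exchanging $R$ and $P$ if necessary, we may assume that $Q_1$ and $Q_2$ have passages from $\beta$ to $\alpha'$. Then Claim \ref{cl:ends} applies.

\medskip\noindent\textbf{Case 1. One of $Q_1,Q_2$ begins with $z'a$ or ends with $b'x$.}
By the mirror symmetry, assume that $Q_1$ begins with $z'a$. Since $Q_3$ meets $R$ and $P$, it contains $x$ and $b'$. So $Q_2$ avoids $\alpha\cup\beta'$, and Claim \ref{cl:small} applies with $Q=Q_2$ and $Q'=Q_3$.

Both $Q_1$ and $Q_3$ have passages from $\beta'$ to $\alpha$, so Claim \ref{cl:ends} applies to them with $R$ and $P$ exchanged. The path $Q_1$ avoids $x$ and has at least two vertices after $a$, so it ends with $bx'$. The two applications of Claim \ref{cl:ends} now give
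\[
Q_1=z'a\cdots bx',\qquad Q_2=z\cdots a'[w],\qquad Q_3=[y]b'\cdots x.
\]
Reversal preserves this description, while exchanging $Q_2$ with $Q_3$ and $N$ with $N'$. So by Claim \ref{cl:small}(b) we may assume that $N'=\emptyset$. The passage $Q_3[b',x]$ then has no internal vertex in $K$, so it is a single arc. Hence $Q_3=yb'x$ with $y\in L_0$. By Claim \ref{cl:small}(a), $ybx'$ is a blue path. It avoids $\alpha\cup\beta'$, so $N=\emptyset$. Since $z'\in S_2$ and $z'\to a$, this contradicts Claim \ref{cl:small}(d) with $R$ and $P$ exchanged.

\medskip
In the remaining cases, rename $Q_1,Q_2$ as $Q_z,Q_b$, where $Q_z$ begins with $z$ and $Q_b$ begins with $[y]b$. One of them ends with $x'$ and the other with $a'[w]$. All their vertices other than $y$ and $w$ lie on their passages. So they can meet $\alpha\cup\beta'$ only through $y=z'$ or $w=x$.

\medskip\noindent\textbf{Case 2. Some $Q\in\{Q_z,Q_b\}$ avoids $\alpha\cup\beta'$.}
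Claim \ref{cl:small} applies with $Q'=Q_3$.

Suppose first that $N=\emptyset$. The passages of $Q_z$ and $Q_b$ have no internal vertex in $K$, so they are the arcs $za'$ and $bx'$. These arcs are too short to be blue, so $a'\notin T_2$ and $b\notin S_2$. By Claim \ref{cl:small}(c) with $R$ and $P$ exchanged, $N'=\emptyset$. We have $Q_z=za'w$ and $Q_b=ybx'$, and by the mirror symmetry we may assume that $Q=Q_b$. Then $y\in L_0$, contrary to Claim \ref{cl:small}(d).

So $N\ne\emptyset$ and $N'=\emptyset$. By Claim \ref{cl:small}(c) and the mirror symmetry, assume that $S_2=\{z,b',z'\}$. Then $Q_b$ begins with $z'b$. Since $b'\in S_2$ and $b'\to a$, we have $a\notin T_2$. As $K\cap M(P)=\{a\}$, there is a blue path $b'aw'$ with $w'\in I\cap M(P)$. Moreover, $T_2$ must meet $M_0\cup\{a'\}$, so there is a blue path $z'ba'[w'']$ with $w''\in M_0$.

Take a red path avoiding $z'$ and $b$, and let it end with $k[u]$, where $k\in K$. If $u$ exists, then $u\notin T_2$ by Claim \ref{cl:small}(a). If $k=a'$, then the red path $\alpha'[u]$ misses $b'aw'$. Otherwise $k\in\{a,b'\}\cup N$. Since $N\ne\emptyset$, we can extend $\alpha$ to $k$ inside $\{a,b'\}\cup N$, and then to $u$ if it exists. This red path misses $z'ba'[w'']$. Both outcomes contradict \eqref{eq:meet}.

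\medskip\noindent\textbf{Case 3. Both $Q_z$ and $Q_b$ meet $\alpha\cup\beta'$.}
Then
\[
Q_b=z'b\cdots x',\qquad Q_z=z\cdots a'x,
\]
and $Q_3$ meets $R\cup P$ exactly in $b'$ and $a$, in this order. Cases 1 and 2 are impossible, so we have proved the following for \emph{any} two red paths that straddle each other, once they are suitably named $R$ and $P$:
\begin{equation}\label{eq:form}
x,z,x',z'\text{ all exist},\qquad z'\in S_2,\quad z'\to b,\qquad x\in T_2,\quad a'\to x.
\end{equation}
The same statement holds with the colours exchanged.

By \eqref{eq:avoid}, $W=z'ba'x$ is a blue path that straddles $Q_3$. The vertices $x'\in S_1\cap I$ and $z\in T_1\cap I$ lie outside $W\cup Q_3$. So Lemma \ref{lem:tight}, with the colours exchanged, shows that $Q_3$ straddles $W$. Apply \eqref{eq:form} to this blue pair. We get $Q_3=y_3b'aw_3$ with $y_3,w_3\in I$, and there are two possibilities.

If $W$ plays the role of $R$, then $w_3\in S_1$ and $w_3\to a'$, so $w_3a'b'z'$ is red. Note that $w_3\in M(P)$. A path from $S_2$ to $b$ inside $L(P)$, followed by $Q_b[b,x']$, is a blue walk missing this red path.

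If $Q_3$ plays the role of $R$, then $y_3\in T_1$ and $b\to y_3$, so $xaby_3$ is red. Note that $y_3\in L(R)$. The path $Q_z[z,a']$, followed by a path from $a'$ to $T_2$ inside $M(R)$, is a blue walk missing this red path. Both possibilities contradict \eqref{eq:meet}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Let $P,P',P''$ be as in Lemma \ref{lem:start}. By \eqref{eq:dom}, $R=\alpha(P')\beta(P'')$ is a red path that straddles $P$. By Lemma \ref{lem:mutual}, outcome (iii) of Lemma \ref{lem:tight} never occurs. After reversal if necessary, we may assume that outcome (i) holds. So $S_2$ is tight and $S_2\cap I=\{z,o\}$, where $z$ and $o$ are the last vertices of $R$ and $P$.

The same argument for the blue paths shows that $S_1$ or $T_1$ is tight. By Lemma \ref{lem:both}, $S_1$ is not tight. Hence $T_1$ is tight, and then $T_2$ is not. Outcome (ii) of Lemma \ref{lem:tight} therefore never occurs for red paths. It follows that $a(P)\in M(R)$, and that
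\begin{equation}\label{eq:last}
\text{every red path that straddles a red path ends in $I$.}
\end{equation}

Since $T_1$ is tight, $T_1=\{c,z,o\}$, where $c\in K$ is dominated by $z$ or $o$. We have $c\notin P$ because $P$ is minimal, and $c\ne a(R)$ because $\alpha(R)$ is too short to be red. If $c=b(R)$ or $z\to c$, then $c\in L(P)$, and by \eqref{eq:dom} $\alpha(R)c$ is a red path that straddles $P$. Otherwise $c\notin R$ and $o\to c$. Then $c\in L(R)$, and $\alpha(P)c$ is a red path that straddles $R$. Both alternatives contradict \eqref{eq:last}. \qed

\section{Proof of Theorem \ref{thm:local}}\label{sec:smd}

In a semicomplete multipartite digraph, Lemma \ref{lem:start} produces red paths with exactly three vertices. They determine the ends of two of the three blue paths, and we then find a red path that misses the third.

\medskip\noindent\textbf{Proof of Theorem \ref{thm:local}.}
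Suppose that the tuple is not good, and use the notation of Section \ref{sec:pre}. Let $R$ be a red path. By \eqref{eq:LM},
\begin{equation}\label{eq:multi}
\text{if $u\in M(R)$ and $v\in L(R)$ lie in different partite sets, then $u\to v$.}
\end{equation}
No red path has only two vertices. So any $u\in S_1\cap M(R)$ and $v\in T_1\cap L(R)$ lie in the same partite set.

Lemma \ref{lem:start} gives a minimal red path $P$, an arc $xx'$ inside $M(P)$ with $x\in S_1$, and an arc $z'z$ inside $L(P)$ with $z\in T_1$. Then $x$ and $z$ lie in the same partite set. By \eqref{eq:multi}, $R_1=xz'z$ and $R_2=xx'z$ are red paths. Each of three disjoint blue paths has exactly one vertex on $R_1$ and exactly one on $R_2$. We may thus name them $Q_x,Q_z,Q$, with $x\in Q_x$, $z\in Q_z$ and $x',z'\in Q$.

The paths $Q_z$ and $Q$ meet $P$ after $z$ and $z'$, respectively, at vertices of $M(R_1)$. The path $Q_x$ meets $P$ before $x$, at a vertex of $L(R_1)$. Hence the first two vertices $p,m$ of $P$ lie in $M(R_1)$, and its last vertex $q$ lies in $L(R_1)$. So $p$ and $q$ lie in the same partite set, and $m\to q$. By minimality, $P=pmq$.

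Each of the three blue paths now has exactly one vertex on $P$, and $q$ lies on $Q_x$ before $x$. Similarly, $Q_x$ and $Q$ meet $P$ in $L(R_2)$, while $Q_z$ meets $P$ in $M(R_2)$. So $p$ lies on $Q_z$ after $z$.

A predecessor $v$ of $z$ on $Q_z$ would lie in $L(P)$, and a successor $v$ of $x$ on $Q_x$ would lie in $M(P)$. In either case \eqref{eq:multi} gives a red path $xvz$ missing $Q$. Likewise, a predecessor $v$ of $q$ on $Q_x$ would lie in $L(R_1)$, and a successor $v$ of $p$ on $Q_z$ would lie in $M(R_1)$. In either case $pvq$ is a red path missing $Q$. Therefore $Q_z$ runs from $z$ to $p$, and $Q_x$ runs from $q$ to $x$.

Both paths have internal vertices. Those of $Q_z$ lie in $L(P)\cap M(R_1)$, and those of $Q_x$ lie in $M(P)\cap L(R_1)$. By \eqref{eq:LM} there is no arc between these two sets, so all the internal vertices lie in one partite set. Thus $Q_z=zgp$ for a single vertex $g$. As $g$ is adjacent to $z$ and $p$, it lies outside the partite sets of $x$ and $q$. By \eqref{eq:multi}, $xgq$ is a red path. It misses $Q$, contrary to \eqref{eq:meet}. \qed

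\section{Remarks}\label{sec:rem}

The proof of Theorem \ref{thm:main} uses the connectivity of $D$ only through the three disjoint paths of each colour and through (F1) and (F2). It therefore gives a sufficient condition for an individual tuple in a split digraph to be good.

Neither a split graph nor a complete multipartite graph has an induced matching with two edges. This suggests a common generalization of Theorems \ref{thm:main} and \ref{thm:smd}. Lemma \ref{lem:start} is available in that setting, but our other arguments do not settle it.

\begin{problem}
Let $D$ be a 5-strong digraph whose underlying graph has no induced matching with two edges. Must $D$ be 2-linked?
\end{problem}

\end{document}
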